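\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\Li}{Li}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{An optimal dynamical model for prime tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a fixed dynamical system built on the random sieve of Banks, Ford
and Tao. Its typical orbits satisfy the Hardy--Littlewood formula with error
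$x^{\max(1/2,c)+o(1)}$, simultaneously for all tuples in $[0,x]$ that have at
most $(\log x)^c$ elements and obey a mild condition on their differences. We
prove that no set of integers, the primes included, has a smaller exponent.
\end{abstract}

\section{Introduction} \label{sec:intro}

Much of what is believed about the distribution of the primes comes from
models. Most of these are probabilistic (\cite{cramer}, \cite{granville},
\cite{BFT}). Bonanno and Mega \cite{BM} asked instead for a fixed dynamical
system whose typical orbits have the statistics of the primes. Their
experiments selected a perturbed Manneville map, which imitates the measured
information content of the primes but not the distances between them.

In this paper we ask how accurate a model can be when it is tested on all
prime patterns at once. A \emph{tuple} is a set $H$ of $k\ge1$ non-negative
integers. Let $\nu_p(H)$ be the number of classes it occupies modulo the prime
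$p$, and put
\[
\fS(H)=\prod_p\Big(1-\frac{\nu_p(H)}p\Big)\Big(1-\frac1p\Big)^{-k},
\qquad \Delta(H)=\sum_p\big(k-\nu_p(H)\big).
\]
The error in the \emph{Hardy--Littlewood formula} for a set $A\subseteq\N$ is
\[
E_A(N;H)=\#\{2<n\le N:\ n+H\subseteq A\}
-\fS(H)\int_2^N\frac{dt}{\prod_{h\in H}\log(t+h)} .
\]
We call $H\subseteq[0,x]$ \emph{regular} if $\Delta(H)\le k\log x$. For
$0<c<1$ and any given $k\le(\log x)^c$, all but a proportion $O(x^{-3/5})$ of
the tuples are regular (Lemma \ref{lem:regular}). Define
\[
\cE_A(x,c)=\max\big\{|E_A(N;H)|:\ x\le N\le 2x,\ H\subseteq[0,x]
\text{ regular},\ |H|\le(\log x)^c\big\}.
\]
Our main result (Theorems \ref{thm:upper} and \ref{thm:lower}) is that
\[
\boxed{\ \cE_A(x,c)\ge x^{\max(1/2,\,c)-o(1)}\quad\text{for every }
A\subseteq\N,\ }
\]
and that \emph{this exponent is attained by almost every orbit of an explicit
dynamical system}. In particular, the square-root error conjectured for the
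primes cannot hold uniformly for tuples in $[0,x]$ of size $(\log x)^c$ with
$c>1/2$.

The orbits of the system are translates of the random set $\cR$ of Banks, Ford
and Tao. The model is therefore theirs, and what is new is the determination
of its accuracy. The best earlier estimate known to us is
\cite[Theorem 1.3]{BFT}, which is also the one quoted in the recent paper
\cite{jha}. It is the first line of the following table, where
$|H|\le(\log x)^c$ and errors are given up to a factor $x^{o(1)}$.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
 & tuples & exponent of the error\\ \hline
\cite{BFT}, $c\ge\frac12$ &
$H\subseteq[0,\exp(\frac{(\log x)^{1-c}}{\log\log x})]$ &
$1-\frac{1-c}{8c^2-2c}$\\
Theorem \ref{thm:upper} & regular $H\subseteq[0,x]$ &
$\max(\frac12,c)$, optimal\\
Theorem \ref{thm:upper} & all $H\subseteq[0,x]$ &
$\max(\frac12,\frac{2c}{1+c})$, optimal if $c\le\frac13$
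\end{tabular}
\end{center}

\noindent Every tuple in the first line is regular. So the second line extends
the shifts from $x^{o(1)}$ to $x$, and lowers the exponent for every $c>1/2$,
for instance from $11/12$ to $3/4$ when $c=3/4$. In another direction, Banks
and Ford \cite{BF} treat fixed tuples of polynomials, with error
$x\exp(-(\log x)^{1/3})$.

Section \ref{sec:methods} develops our methods, the main one being an entropy
inequality. In Section \ref{sec:model} we rule out the Manneville maps, define
the system and prove the upper bound. Section \ref{sec:limits} proves the lower
bound. Section \ref{sec:tests} returns to the tests used in \cite{BM}.

\section{Entropy methods for random sieves} \label{sec:methods}

We fix $0<c<1$, take $x$ large, and write $L=\log x$, $L_2=\log\log x$ and
$e(t)=e^{2\pi it}$. The number of distinct prime factors of $n$ is
$\omega(n)$. We often use that $L^{O(L^c)}$ and $L_2^{O(L/L_2)}$ are
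$x^{o(1)}$. Let $a=(a_p)$ have the Haar distribution on $\A=\prod_p\Z/p\Z$, and
put
\[
\cS_z=\{n:\ n\not\equiv a_p\ (\mathrm{mod}\ p)\text{ for all }p\le z\},
\qquad \Theta_z=\prod_{p\le z}\Big(1-\frac1p\Big).
\]
If $H\subseteq[0,x]$ has $k\le L$ elements, then
\begin{equation}\label{eq:Delta}
\Delta(H)\le\sum_{h<h'\text{ in }H}\omega(h'-h)\le k^2L .
\end{equation}
For $p\ge2k$ the logarithm of the $p$-th factor of $\fS(H)$ is
$(k-\nu_p)/p+O(k^2/p^2)$. Hence, for $z\ge L^4$,
\begin{equation}\label{eq:trunc}
\fS(H)=\Theta_z^{-k}\,\Prob(H\subseteq\cS_z)\big(1+O(L^3/z)\big),
\qquad\text{and so}\qquad \fS(H)\ll(2L)^k .
\end{equation}

\subsection{Information content of a sampled tuple}

There are about $x^k$ tuples of size $k$, and a union bound over them loses too
much. We show that if at most one element of $H$ is sampled for each prime,
then a regular tuple costs only $x^{O(1)}$, whatever its size.

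Let $w\ge2$ and $Y=\prod_{p\le w}(\Z/p\Z\cup\{*\})$, where $*$ is an extra
symbol. We use two product probability measures on $Y$. Under $P_{a,H}$, the
coordinate $y_p$ takes each value in the \emph{set} $a_p-H\subseteq\Z/p\Z$ with
probability $1/(8|H|)$. Under $Q$, it takes each value in $\Z/p\Z$ with
probability $1/(8p)$. In both cases the remaining mass is on $*$. We write
$QF$ for $\int F\,dQ$, and similarly for other measures.

\begin{lemma}\label{lem:entropy}
Let $D\ge0$ and $2^K\ge8w^2$. For every $F:Y\to[0,\infty)$,
\[
\E_a\max_{H\subseteq[0,x],\ \Delta(H)\le D|H|}(P_{a,H}F)^K
\le e^{D+2}(x+1)^2\,Q(F^K).
\]
\end{lemma}

The first step of the proof differentiates an entropy with respect to a rate
of erasure. This device comes from the area theorem of coding theory
\cite{MMU} and the pinning lemma \cite{montanari}.

\begin{proof}
Define two more product measures. In both, $y_p=*$ with probability $1/2$.
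Otherwise $y_p=a_p-h$ with $h$ uniform in $H$ under $P'_{a,H}$, and $y_p$ is
uniform in $\Z/p\Z$ under $Q'$.

\emph{Step 1.} We claim that for every real function $f$ on $Y$,
\begin{equation}\label{eq:step1}
\E_a\exp\Big(\max_{H\subseteq[0,x]}P'_{a,H}f\Big)\le(x+1)^2\,Q'(e^f).
\end{equation}
Here $a=(a_p)_{p\le w}$. Let $H(a)$ be a maximizer and $g(a)$ the maximum. For
the rest of this step give $a$ the law proportional to $e^{g(a)}$. Given $a$,
let $h$ and $h^{(p)}$, $p\le w$, be independent and uniform in $H(a)$, and put
$b_p=a_p-h^{(p)}$.

Write $\Ent$ for entropy and $\Inf$ for mutual information. For a random
element $W$ of a finite group $G$, let $\dfc(W)=\log|G|-\Ent(W)$. For disjoint
sets $U,V$ of primes up to $w$, let
$W_{U,V}=((b_p)_{p\in U},(a_p)_{p\in V})$.

Suppose $p\notin U\cup V$ and put $W=W_{U,V}$. The pairs $(b_p,W)$ and
$(a_p-h,W)$ have the same law, so $\Ent(b_p\mid W)\ge\Ent(a_p\mid h,W)$.
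Therefore
\begin{align}
\dfc(W_{U\cup\{p\},V})-\dfc(W_{U,V\cup\{p\}})
&=\Ent(a_p\mid W)-\Ent(b_p\mid W)\notag\\
&\le\Inf(h;W_{U,V\cup\{p\}})-\Inf(h;W_{U,V}).\label{eq:switch}
\end{align}
Now put each prime, independently, in $U$ with probability $t$, in $V$ with
probability $s$, and in neither otherwise. Let $d(t,s)$ and $j(t,s)$ be the
means of $\dfc(W_{U,V})$ and $\Inf(h;W_{U,V})$. These are polynomials.
Averaging \eqref{eq:switch} over the positions of the other primes and summing
over $p$ gives
\[
\partial_td-\partial_sd\le\partial_sj\qquad(t,s\ge0,\ t+s\le1).
\]
Integrate over this triangle. The boundary terms of $d$ on $t+s=1$ cancel, and
$0\le j\le\log(x+1)$, so
\[
\int_0^1d(t,0)\,dt\le\int_0^1d(0,s)\,ds+\log(x+1).
\]
The function $d(t,0)$ is non-negative and non-decreasing. By the chain rule,
and because conditioning reduces entropy, $d(0,s)\le s\dfc(a)$. It follows that
\[
d(\tfrac12,0)\le\dfc(a)+2\log(x+1).
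\]
But $d(\frac12,0)$ is the relative entropy, with respect to $Q'$, of a point
$y$ drawn from $P'_{a,H(a)}$. The Gibbs inequality gives
$\E g(a)=\E f(y)\le\log Q'(e^f)+d(\frac12,0)$. Since the logarithm of the left
side of \eqref{eq:step1} equals $\E g(a)-\dfc(a)$, the claim follows.

\emph{Step 2.} Let $\Pi$ be the Markov kernel on $Y$ that acts independently on
the coordinates as follows. With probability $1/w$ it resamples $y_p$ from $Q$.
Otherwise it keeps $y_p$ with probability $1/4$ and replaces it by $*$ with
probability $3/4$. Then $Q'\Pi=Q$.

Consider one coordinate, and write $P,P'$ for the marginals of
$P_{a,H},P'_{a,H}$ and $k=|H|$. We claim that every positive function $\phi$ on
$\Z/p\Z\cup\{*\}$ satisfies
\begin{equation}\label{eq:onecoord}
K\log P\phi\le P'\big(\log\Pi\phi^K\big)+\frac{k-\nu_p(H)}k+\frac2w .
\end{equation}
Normalize so that $\phi(*)=1$, and let $M=\max\phi$. If $M\ge3$, then
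$P\phi\le(7+M)/8\le M/2$, while $\Pi\phi^K\ge M^K/(8w^2)\ge(M/2)^K$ everywhere.

If $M<3$, put $G(v)=\log(\frac34+\frac14v^K)$, which is at least $-1$. For
$0\le v\le3$ and $t=(v-1)/2$ we have $\frac34+\frac14v^2=1+t+t^2\ge e^t$. Since
$K\ge2$, this gives
$G(v)\ge\frac K2\log(\frac34+\frac14v^2)\ge\frac K4(v-1)$. Hence
\begin{align*}
K\log P\phi\le\frac K{8k}\sum_{b\in a_p-H}(\phi(b)-1)
&\le\frac1{2k}\sum_{b\in a_p-H}G(\phi(b))\\
&\le\frac1{2k}\sum_{h\in H}G(\phi(a_p-h))+\frac{k-\nu_p(H)}{2k}.
\end{align*}
As $\log\Pi\phi^K\ge G(\phi)-2/w$ everywhere and $G(\phi(*))=0$, this proves
\eqref{eq:onecoord}.

\emph{Step 3.} We may assume $F>0$. Inequality \eqref{eq:onecoord} bounds an
$L^1(P)$ norm by a geometric mean of $L^K(\Pi(y,\cdot))$ norms. Apply it to one
coordinate after another. After each application, Minkowski's inequality moves
the $L^K$ norm inside the $L^1$ norm over the remaining coordinates. The
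result is
\[
K\log P_{a,H}F\le P'_{a,H}\big(\log\Pi F^K\big)+\Delta(H)/k+2 .
\]
Now use \eqref{eq:step1} with $f=\log\Pi F^K$, for which $Q'(e^f)=Q(F^K)$.
\end{proof}

\subsection{Fluctuations in arithmetic progressions}

Let $I$ be an arithmetic progression with $M$ terms whose difference has no
prime factor up to $w$. Put $\lambda=\sum_{p\le w}1/p$. For $y\in Y$ and
$j\ge1$ define
\[
F_j(y)=\sum_q\Big(\#\{n\in I:\ n\equiv y_p\ (\mathrm{mod}\ p)
\text{ for all }p\mid q\}-\frac Mq\Big),
\]
where $q$ runs over the products of $j$ distinct primes with $y_p\ne*$.

\begin{lemma}\label{lem:moment}
Let $\beta\ge1$, $K\ge2$, $J\ge1$, and
$B=\max_{1\le i\le J}(4\beta^2K\lambda)^i/i!$. Then
\[
\max_{1\le j\le J}\beta^j\|F_j\|_{L^K(Q)}
\le e^{2\beta\lambda}\Big(\sqrt{MB}+(4\beta K)^J\Big).
\]
\end{lemma}

\begin{proof}
It suffices to prove this conditionally on the set of primes with $y_p\ne*$.
Their coordinates are then independent and uniform. Expanding around the means,
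\[
F_j=\sum_{i=1}^j\sum_{\omega(r)=i}\alpha_{j,r}G_r,\qquad
G_r=\sum_{n\in I}\prod_{p\mid r}\Big(\one_{n\equiv y_p}-\frac1p\Big),
\]
where $r$ is a squarefree product of these primes and the constants satisfy
$0\le\alpha_{j,r}\le\lambda^{j-i}/(j-i)!$.

Let $\tilde y$ be an independent copy of $y$, and define $\tilde G_r$ by
replacing $1/p$ with $\one_{n\equiv\tilde y_p}$. Then $G_r$ is the mean of
$\tilde G_r$ over $\tilde y$. Exchanging $y_p$ and $\tilde y_p$ changes the
sign of $\tilde G_r$ exactly when $p\mid r$, so we may insert a random sign for
each prime. Bonami's inequality \cite{bonami} says that a multilinear
polynomial of degree $i$ in random signs has $L^K$ norm at most $(K-1)^{i/2}$
times its $L^2$ norm. Thus
\[
\Big\|\sum_{\omega(r)=i}\alpha_{j,r}G_r\Big\|_K
\le\frac{\lambda^{j-i}}{(j-i)!}\,K^{i/2}
\Big\|\sum_{\omega(r)=i}\tilde G_r^2\Big\|_{K/2}^{1/2}.
\]
Each $\tilde G_r$ is a sum of $2^i$ counts, half with each sign, and every
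count is within $1$ of $M/r$. So $|\tilde G_r|\le2^i$, and also $|\tilde G_r|$
is at most the sum of the counts. Hence $\sum_{\omega(r)=i}\tilde G_r^2$ is at
most $4^i$ times the average of $F_i(y')+M\lambda^i/i!$ over the vectors $y'$
with $y'_p\in\{y_p,\tilde y_p\}$. Each such $y'$ has the law of $y$. Writing
$\Psi=\max_{j\le J}\beta^j\|F_j\|_K$, we obtain
\[
\Psi\le e^{\beta\lambda}\big((4\beta K)^J\Psi+MB\big)^{1/2},
\]
and the lemma follows on solving for $\Psi$.
\end{proof}

Fix $0\le\kappa\le c$. Let $\cH(x)$ be the family of tuples $H\subseteq[0,x]$
with $|H|\le L^c$ and $\Delta(H)\le|H|L^{1+\kappa}$, and put
\[
\sigma=\max\Big(\frac12,\ \frac{c+\kappa}{1+\kappa}\Big),\qquad
w=\exp(L_2^2).
\]

\begin{proposition}\label{prop:small}
With probability at least $1-1/x$, the estimate
\[
\big|\#\{n\in I:\ n+H\subseteq\cS_w\}-|I|\,\Prob(H\subseteq\cS_w)\big|
\le x^{o(1)}|I|^\sigma
\]
holds for all $H\in\cH(x)$ and all progressions $I\subseteq[1,x]$ whose
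difference has no prime factor up to $w$.
\end{proposition}

\begin{proof}
Put $M=|I|$, $k=|H|$, and choose
\[
K=L^\kappa L_2^3,\qquad \beta=8L^c,\qquad
J=\Big\lfloor\frac{\log M}{(1+\kappa)L_2}\Big\rfloor+1 .
\]
Then $L^J=M^{1/(1+\kappa)}x^{o(1)}$, $L_2^J=x^{o(1)}$ and $\lambda\le L_2$. We
also use $1/i!\le e^uu^{-i}$ with $u=L/L_2$.

Let $e_j$ be the $j$-th elementary symmetric function of variables indexed by
$p\le w$. By the definition of $P_{a,H}$,
\[
\sum_{n\in I}e_j\big((\one_{n\in a_p-H})_p\big)-Me_j\big((\nu_p/p)_p\big)
=(8k)^jP_{a,H}F_j .
\]
For numbers $t_p\in[0,1]$, the Bonferroni inequalities give
$|\prod(1-t_p)-\sum_{j<J}(-1)^je_j(t)|\le e_J(t)$. Applying this both to the
indicators and to the numbers $\nu_p/p$, as in Brun's pure sieve, we see that
the quantity to be estimated is at most
\begin{equation}\label{eq:brun}
\sum_{j=1}^J\beta^jP_{a,H}|F_j|+\frac{2M(k\lambda)^J}{J!}.
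\end{equation}
The last term is at most
$x^{o(1)}ML^{(c-1)J}=x^{o(1)}M^{(c+\kappa)/(1+\kappa)}$.

Apply Lemma \ref{lem:entropy} with $D=L^{1+\kappa}$, followed by Markov's
inequality. For given $I$ and $j$, outside an event of probability $x^{-5}$,
\[
\max_{H\in\cH(x)}P_{a,H}|F_j|
\le\big(e^{D+2}(x+1)^2x^5\big)^{1/K}\|F_j\|_{L^K(Q)}
=x^{o(1)}\|F_j\|_{L^K(Q)} .
\]
There are at most $x^4$ pairs $(I,j)$. Finally, in Lemma \ref{lem:moment} we
have $e^{2\beta\lambda}=x^{o(1)}$ and
\[
(4\beta K)^J=x^{o(1)}M^{\frac{c+\kappa}{1+\kappa}},\qquad
B\le x^{o(1)}\max\Big(1,M^{\frac{2c+\kappa-1}{1+\kappa}}\Big).
\]
So \eqref{eq:brun} is at most $x^{o(1)}M^\sigma$.
\end{proof}

\section{Intermittency and the prime tuples} \label{sec:model}

Given a map $T:X\to X$ and a set $X_1\subseteq X$, the model primes of a point
$\xi$ are its visit times
\[
A(\xi)=\{n\ge1:\ T^n\xi\in X_1\}.
\]
The starting point of \cite{BM} is the family of \emph{Manneville maps}
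$t\mapsto t+t^z\pmod1$, with $z>1$. They are conservative for the Lebesgue
measure \cite{thaler}, and this already excludes them. The following
observation is in the spirit of Aaronson's theorem on Birkhoff sums in infinite
measure \cite{aaronson}. As usual, $\Li(n)=\int_2^ndt/\log t$.

\begin{proposition}\label{prop:nogo}
Let $T$ be a conservative nonsingular map of a $\sigma$-finite measure space,
let $X_1$ be measurable, and put $S_n(\xi)=|A(\xi)\cap[1,n]|$. The points with
$S_n(\xi)=\Li(n)+o(n/\log^2n)$ form a null set.
\end{proposition}

\begin{proof}
Let $X^{(m)}$ be the set where $|S_n-\Li(n)|\le n/(4\log^2n)$ for all $n\ge m$.
Suppose that $\xi$ and $T^n\xi$ lie in $X^{(m)}$, with $n\ge m$. The identity
$S_{2n}(\xi)=S_n(\xi)+S_n(T^n\xi)$ gives $|2\Li(n)-\Li(2n)|\le n/\log^2n$. This
is false for large $n$, because the left side is asymptotic to
$(2\log2)n/\log^2n$. So no point returns to $X^{(m)}$ infinitely often, and
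$X^{(m)}$ is null by recurrence.
\end{proof}

An accurate model must therefore be dissipative. We keep the indifferent fixed
point, but make it attracting. For $t\ge e^2$, let $z(t)$ be the largest prime
with $\Theta_{z(t)}^{-1}\le\log t$. By this definition and Mertens' theorem,
\begin{equation}\label{eq:z}
\Theta_{z(t)}\log t=1+O(1/z(t)),\qquad z(t)=t^{e^{-\gamma}+o(1)},\qquad
e^{-\gamma}=0.56\ldots
\end{equation}
Our system is the continuous map of the compact space $X=[0,\frac18]\times\A$
given by
\begin{gather*}
T(s,a)=\Big(\frac s{1+s},\ a-1\Big),\\
X_1=\big\{(s,a):\ s>0,\ a_p\ne0\text{ for all }p\le z(\lfloor1/s\rfloor)\big\}.
\end{gather*}
The first coordinate has the quadratic tangency of the Manneville map with
$z=2$. It serves as a clock, since $1/s$ grows by one at each step. The set of
Banks, Ford and Tao is $\cR_a=\{n\ge e^2:\ n\in\cS_{z(n)}\}$. With
$m=\lfloor1/s\rfloor$, the definitions give
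\begin{equation}\label{eq:shift}
A(s,a)=(\cR_{a+m}-m)\cap[1,\infty).
\end{equation}

\begin{theorem}\label{thm:upper}
Fix $0<c<1$ and $0\le\kappa\le c$. For almost every $a\in\A$, let $A$ be either
$\cR_a$ or $A(s,a)$ with $0<s\le\frac18$. Then, as $x\to\infty$,
\[
|E_A(N;H)|\le x^{\max\left(\frac12,\frac{c+\kappa}{1+\kappa}\right)+o(1)}
\]
uniformly for $2\le N\le2x$ and for all $H\subseteq[0,x]$ with
$|H|\le(\log x)^c$ and $\Delta(H)\le|H|(\log x)^{1+\kappa}$.
\end{theorem}

The case $\kappa=0$ is that of regular tuples. By \eqref{eq:Delta}, the case
$\kappa=c$ covers all tuples. The first inequality in \eqref{eq:Delta} also
shows that the tuples of \cite[Theorem 1.3]{BFT} are regular. For them, the
main term used there, with $\log^kt$ in the denominator, differs from ours by
at most $x^{o(1)}$. The proof below reveals the large primes one at a time, as
is done in \cite{BFT} in the study of gaps.

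\begin{proof}
By \eqref{eq:shift} and \eqref{eq:trunc}, passing from $\cR_{a+m}$ to $A(s,a)$
and from $N+m$ to $N$ changes the error by $O(mx^{o(1)})$. So we treat
$A=\cR_a$. The family $\cH(x)$ increases with $x$. By the Borel--Cantelli lemma
along the powers of two, it suffices to prove the bound for integers $N\le x$
and $H\in\cH(x)$ with probability $1-O(1/x)$. By \eqref{eq:trunc}, the range
$n\le\sqrt x$ contributes at most $x^{1/2+o(1)}$ to both terms of $E_A$.

Fix the $a_p$ with $p\le w$ so that Proposition \ref{prop:small} holds, and fix
$H\in\cH(x)$ of size $k$. For $\sqrt x<n\le x$ let
$H_p(n)=\{h\in H:\ z(n+h)\ge p\}$. This set increases with $n$, equals $H$ for
$p\le w$, and is empty for $p>x$. Let $\chi_p(n)$ be the indicator that
$n+h\not\equiv a_p\pmod p$ for all $h\in H_p(n)$, and put
$v_p(n)=1-\nu_p(H_p(n))/p$. Then $v_p$ is non-increasing in $n$, and
$n+H\subseteq\cR_a$ exactly when $\prod_p\chi_p(n)=1$.

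\emph{A recursion.} Call $(I,Z)$ \emph{allowed} if $Z>w$ and $I$ is a
progression in $(\sqrt x,x]$ whose difference has no prime factor below $Z$.
Put
\[
\Xi(I,Z)=\sum_{n\in I}\Big(\prod_{p<Z}\chi_p(n)-\prod_{p<Z}v_p(n)\Big).
\]
Let $\|\cdot\|$ be the $L^r$ norm over $(a_p)_{p>w}$, with $r=L$. Let $\rho(M)$
be the supremum of $\|\Xi(I,Z)\|/|I|^\sigma$ over allowed pairs with
$1\le|I|\le M$, and set $\rho(M)=0$ for $M<1$. Take such a pair. Telescoping
gives $\Xi(I,Z)=\Xi_0+\sum_{w<p<Z}Y_p$, where
\begin{align*}
\Xi_0&=\sum_{n\in I}\Big(\prod_{p\le w}\chi_p(n)-\prod_{p\le w}v_p(n)\Big)
\prod_{w<p<Z}v_p(n),\\
Y_p&=\sum_{n\in I}\big(\chi_p(n)-v_p(n)\big)
\prod_{p'<p}\chi_{p'}(n)\prod_{p<p'<Z}v_{p'}(n).
\end{align*}
Proposition \ref{prop:small} and partial summation give
$|\Xi_0|\le x^{o(1)}|I|^\sigma$. The $Y_p$ are martingale differences. More
precisely, $Y_p=p^{-1}\sum_{b\bmod p}U(b)-U(a_p)$, where
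\[
U(b)=\sum_h\sum_{n\in I_{h,b}}\ \prod_{p'<p}\chi_{p'}(n)\prod_{p<p'<Z}v_{p'}(n).
\]
Here $h$ runs over the largest elements of $H$ in each of its classes modulo
$p$, and $I_{h,b}=\{n\in I:\ n\equiv b-h\pmod p,\ z(n+h)\ge p\}$.

If $p>|I|$, then $0\le U(b)\le k$ and the mean of $U$ is at most $k|I|/p$. So
$|Y_p|\le k$, and its conditional variance is at most $k^2|I|/p$. Put
$V=k^2|I|L$. The inequality $e^t\le1+t+t^2$ for $|t|\le1$ gives
$\E\exp(\pm V^{-1/2}\sum_{p>|I|}Y_p)\le e$. Hence
\[
\Big\|\sum_{p>|I|}Y_p\Big\|\ll r\sqrt V\le L^{5/2}|I|^\sigma .
\]

If $p\le|I|$, then $(I_{h,b},p)$ is allowed and $|I_{h,b}|\le2|I|/p$. In the
inner sum of $U(b)$, replace $\prod_{p'<p}\chi_{p'}$ by $\prod_{p'<p}v_{p'}$.
By partial summation, the error has norm at most $\rho(2M/w)(2|I|/p)^\sigma$.
The new summand is monotone with values in $[0,1]$, so its sum is independent
of $b$ up to $O(1)$. As $a_p$ is independent of the earlier variables,
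\[
\|Y_p\|\ll k\big(1+\rho(2M/w)\big)(|I|/p)^\sigma .
\]
Burkholder's inequality \cite{burkholder},
$\|\sum Y_p\|\le(r-1)\|(\sum Y_p^2)^{1/2}\|$, together with $\sigma\ge1/2$,
now gives
\[
\Big\|\sum_{p\le|I|}Y_p\Big\|\le r\Big(\sum_{p\le|I|}\|Y_p\|^2\Big)^{1/2}
\ll L^{5/2}\big(1+\rho(2M/w)\big)|I|^\sigma .
\]

Altogether $\rho(M)\le x^{o(1)}+L^3\rho(2M/w)$. The recursion ends after
$O(L/L_2^2)$ steps, so $\rho(x)\le x^{o(1)}$. Take $I=(\sqrt x,N]\cap\Z$ and
$Z=x+1$. By Markov's inequality,
$|\Xi(I,Z)|\le\exp(L^c+4)\rho(x)x^\sigma=x^{\sigma+o(1)}$ outside an event of
probability $x^{-L^c-4}$. There are $O(x^{L^c+1})$ pairs $(N,H)$, so this holds
for all of them with probability $1-O(1/x)$.

\emph{The main term.} We have
\[
\prod_pv_p(n)=\prod_{h\in H}\Theta_{z(n+h)}\cdot
\prod_pv_p(n)\Big(1-\frac1p\Big)^{-|H_p(n)|}.
\]
For $p\le z(n)$, the factors of the last product are those of $\fS(H)$. For
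larger $p$ their logarithms are $O((k-\nu_p(H))/p+k^2/p^2)$. By
\eqref{eq:Delta}, \eqref{eq:trunc} and \eqref{eq:z},
\[
\prod_pv_p(n)=\frac{\fS(H)}{\prod_{h\in H}\log(n+h)}
\Big(1+O\Big(\frac{L^3}{\sqrt n}\Big)\Big).
\]
The left side is at most $1$, so the errors add up to $O(L^3\sqrt x)$.
Comparing the monotone sum with the integral completes the proof.
\end{proof}

\section{Limits to the accuracy of any model} \label{sec:limits}

Maier \cite{maier} showed that the primes are irregular in short intervals, and
Granville and Soundararajan \cite{GS} extended this to an uncertainty principle
for general sequences. We apply a form of Maier's matrix method to long tuples,
combined with a variance argument in the style of Roth \cite{roth}. For the
exponent $1/2$ we use a rank argument, as in \cite{AKMMR}.

Two earlier results on the primes are related. The mean square error for pairs
is studied in \cite{CHHL}. Elsholtz \cite{elsholtz} found admissible tuples of
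size $O(\log x)$ with no prime translate up to $x$.

\begin{theorem}\label{thm:lower}
Let $0<c<1$ and $\varepsilon>0$. There is $x_0=x_0(c,\varepsilon)$ such that
for all $x\ge x_0$ and every set $A\subseteq\N$,
\[
\cE_A(x,c)\ge x^{\max(1/2,\,c)-\varepsilon}.
\]
\end{theorem}

We first show that random tuples are regular. Taking $q=1$ in the next lemma
gives the statement made in the Introduction.

\begin{lemma}\label{lem:regular}
Let $q\le x$ and $k\le L^c$. Let $h_1,\dots,h_k$ be independent random integers
in $[0,x]$. Suppose that $h_i$ lies in a fixed class modulo a divisor
$d_i\le x^{1/10}$ of $q$, and takes each value with probability $O(d_i/x)$.
Then, with probability $1-O(x^{-3/5})$, the $h_i$ are distinct and form a
regular tuple.
\end{lemma}

\begin{proof}
A coincidence has probability $O(k^2x^{-9/10})$. Let $\omega'(n)$ count the
primes that divide $n$ but not $q$, with $\omega'(0)=0$. For distinct $h_i$ we
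have $\Delta\le k\omega(q)+\Omega$, where $\Omega=\sum_{j<i}\omega'(h_i-h_j)$.
For fixed $h_j$,
\[
\E\,2^{\omega'(h_i-h_j)}\le2\sum_{u\le\sqrt x,\ (u,q)=1}\Prob(u\mid h_i-h_j)
\ll\sum_{u\le\sqrt x}\Big(\frac1u+\frac{d_i}x\Big)\ll L .
\]
By convexity, the mean of $2^{\frac1k\sum_{j<i}\omega'(h_i-h_j)}$ given
$h_1,\dots,h_{i-1}$ is $O(L)$. Hence $\E\,2^{\Omega/k}\le x^{o(1)}$. Since
$\omega(q)=o(L)$, the event $\Omega/k>L-\omega(q)$ has probability at most
$x^{-\log2+o(1)}$, and $\log2>3/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may take $x$ to be an integer. Write $\cE=\cE_A(x,c)$ and
$\Lambda_A(n)=\one_A(n)\log n$. Let $H$ be regular of size $k\le L^c$, and let
$\phi$ be smooth on $[N_1,N_2]\subseteq[x,2x]$. Partial summation gives
\begin{multline}\label{eq:partial}
\sum_{N_1<n\le N_2}\phi(n)\prod_{h\in H}\Lambda_A(n+h)
=\fS(H)\int_{N_1}^{N_2}\phi\\
+O\Big(\cE(\log3x)^k\Big(\sup|\phi|+\int_{N_1}^{N_2}|\phi'|\Big)\Big).
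\end{multline}

\medskip\noindent\textbf{The exponent $1/2$.}
Put $N=\lfloor x/2\rfloor$. Let $G$ be the Gram matrix of the $2N$ vectors
$(\Lambda_A(n+h))_{x<n\le x+N}$, $1\le h\le2N$. Its kernel has dimension at
least $N$. Singletons and pairs are regular. So by \eqref{eq:partial}, up to
errors $O(\cE L^2/x)$, the matrix $G/N$ has off-diagonal entries
$\fS(\{h,h'\})$ and diagonal entries at least $L$.

Let $z=x^{0.55}$. The matrix $C$ with entries
$\Theta_z^{-2}\Prob(h,h'\in\cS_z)$ is positive semidefinite. By
\eqref{eq:trunc}, its off-diagonal entries are $\fS(\{h,h'\})+O(x^{-0.54})$.
Its diagonal entries are $\Theta_z^{-1}\le0.99L$, because $0.55e^\gamma<0.98$.
Thus $G/N=C+C'+R$, where $C'$ is diagonal with entries at least $1$, and $R$ is
symmetric with entries $O(\cE L^2/x+x^{-0.54})$.

On the kernel of $G$ we have $\langle Rv,v\rangle\le-|v|^2$, so $R$ has at
least $N$ eigenvalues that are at most $-1$. The squares of its $4N^2$ entries
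therefore add up to at least $N$. Some entry has size $\gg x^{-1/2}$, and hence
$\cE\gg\sqrt x/L^2$.

\medskip\noindent\textbf{The exponent $c$.}
Assume that $c>1/2$ and $\cE\le x^c$, and fix an integer $m\ge10$. We shall
find tuples whose translates in $A$ oscillate with a period $q$ close to $x$.

\emph{Choice of the tuples.} Put $\ell=\lfloor L^c/m\rfloor$. The product of
the primes in $(L,3L]$ is $x^{2+o(1)}$. From these primes we can therefore form
pairwise coprime squarefree numbers $d_1,\dots,d_m$ with
$x^{1/m-2/m^2}/(3L)<d_g\le x^{1/m-2/m^2}$. Put
\[
q=d_1\cdots d_m=x^{1-2/m+o(1)},\qquad N=x^{1-1/m}.
\]
Write $1/q\equiv\sum_{p\mid q}b_p/p\pmod1$, so that $p\nmid b_p$, and let
$\theta_g=\sum_{p\mid d_g}b_p/p$. For $1\le i\le\ell$ choose $r_{g,i}$ modulo
$d_g$ with $b_pr_{g,i}\equiv i\pmod p$ for all $p\mid d_g$.

Fix a smooth $W\ge0$ supported in $[\frac12,1]$ with $\int W=1$. The weights
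\[
\mu_{g,r}(h)=\frac{d_g}xW\Big(\frac hx\Big)\one_{h\equiv r\ (\mathrm{mod}\ d_g)}
\]
have total mass $1+O(d_g/x)$, and Lemma \ref{lem:regular} applies to them after
normalization. For $b$ modulo $d_g$ and real $t\in[x,2x]$ define
\begin{gather*}
\Gamma_g(b,t)=\frac{d_g}x\sum_{n\equiv b\ (\mathrm{mod}\ d_g)}
\Lambda_A(n)W\Big(\frac{n-t}x\Big),\qquad
\Phi_g(b,t)=\prod_{i=1}^\ell\Gamma_g(b+r_{g,i},t),\\
\widehat\Phi_g(t)=\frac1{d_g}\sum_{b\bmod d_g}\Phi_g(b,t)e(-\theta_gb).
\end{gather*}
For an integer $n$,
\begin{equation}\label{eq:avg}
\Gamma_g(n+r,n)=\sum_h\mu_{g,r}(h)\Lambda_A(n+h).
\end{equation}
A product of at most $L^c$ functions $\Gamma_g$ has $j$-th derivative
$O_j(x^{-j+o(1)})$ in $t$, for each $j\ge0$.

\emph{Each $\widehat\Phi_g$ is large.} Fix $g$, and drop it from the notation.
We compare $\Phi(b,x)$ with
\[
f(b)=(d/\varphi(d))^\ell\,\one\big[(b+r_i,d)=1\text{ for all }i\le\ell\big].
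\]
We claim that, uniformly in $v$ modulo $d$,
\begin{equation}\label{eq:auto}
\frac1d\sum_b\Phi(b,x)\Phi(b+v,x)=\frac1d\sum_bf(b)f(b+v)
+O\big(x^{-(1-c)/2+o(1)}\big).
\end{equation}
List the classes $r_i$ and $r_i+v$ as $r'_1,\dots,r'_{2\ell}$. Let
$N'\asymp x^{(1+c)/2}$ be a multiple of $d$, and average
$\prod_i\Gamma(n+r'_i,n)$ over $x<n\le x+N'$. By the derivative bound, the
average is the left side of \eqref{eq:auto} up to $O(x^{o(1)}N'/x)$. By
\eqref{eq:avg}, \eqref{eq:partial}, Lemma \ref{lem:regular} and
\eqref{eq:trunc} with $z=x$, it also equals
\[
\E_a\prod_{i=1}^{2\ell}\sum_h\mu_{r'_i}(h)\frac{\one_{\cS_x}(h)}{\Theta_x}
+O\Big(x^{o(1)}\Big(\frac{\cE}{N'}+x^{-3/5}\Big)\Big).
\]
All these errors are acceptable. In the expectation, the primes dividing $d$
contribute the factor $d^{-1}\sum_bf(b)f(b+v)$, which is at most $x^{o(1)}$.
The other primes contribute $\E\prod_iZ_i$, where
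\[
Z_i=\sum_h\mu_{r'_i}(h)\prod_{p\le x,\ p\nmid d}
\frac{1-\one_{h\equiv a_p}}{1-1/p},
\qquad 0\le Z_i\ll L,\qquad \E Z_i=1+O(d/x).
\]
Fourier expansion in the $a_p$ gives
\[
\operatorname{Var}Z_i=\sum_{u>1}\frac1{\varphi(u)^2}
\sum_{\substack{b\bmod u\\(b,u)=1}}\Big|\sum_h\mu_{r'_i}(h)e(bh/u)\Big|^2,
\]
where $u$ runs over squarefree products of those primes. By Parseval's identity
the sum over $b$ is $O(ud/x)$. Indeed, if $u\le x/d$, every class modulo $u$
has mass within $O(d/x)$ of the average. If $u>x/d$, every class contains at
most one point of the support. Hence
\[
\operatorname{Var}Z_i\ll\frac dx\prod_{p\le x}\Big(1+\frac p{(p-1)^2}\Big)
\ll Lx^{-9/10}.
\]
It follows that $\E\prod_iZ_i=1+O(x^{-9/20+o(1)})$, which proves
\eqref{eq:auto}.

Taking the Fourier coefficient of \eqref{eq:auto} at $\theta$ gives
$|\widehat\Phi(x)|^2=|\widehat f(\theta)|^2+O(x^{-(1-c)/2+o(1)})$. The $r_i$
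are distinct modulo each $p\mid d$, and $\ell=o(p)$. By their choice,
\[
|\widehat f(\theta)|\ge\prod_{p\mid d}\frac1p\Big|\sum_{i=1}^\ell e(i/p)\Big|
\ge\frac{(\ell/2)^{\omega(d)}}d=d^{\,c-1}x^{o(1)}\ge x^{-(1-c)/m-o(1)} .
\]
Since $2/m<1/2$, the error term is negligible. Also $\widehat\Phi$ varies by at
most $x^{-1/m+o(1)}$ on $[x,x+N]$. So for every $g$, and uniformly for
$x\le t\le x+N$,
\begin{equation}\label{eq:large}
|\widehat\Phi_g(x)|\ge d_g^{\,c-1}x^{-o(1)},\qquad
\widehat\Phi_g(t)=(1+o(1))\widehat\Phi_g(x).
\end{equation}

\emph{The oscillation.} Consider
\[
\Sigma=\sum_n\phi(n)\prod_{g=1}^m\Phi_g(n,n),\qquad
\phi(t)=W\Big(\frac{t-x}N\Big)e(-t/q).
\]
Split $n$ into classes modulo $q$ and apply Poisson summation in each class.
The derivative bound shows that the nonzero frequencies contribute
$O_j(x^{o(1)}(q/N)^{j-1})$ per class. This is $O(1/x)$ when $j$ is large in
terms of $m$. By the Chinese remainder theorem and \eqref{eq:large},
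\[
|\Sigma|=\Big|\int W\Big(\frac{t-x}N\Big)\prod_g\widehat\Phi_g(t)\,dt\Big|+O(1)
\ge Nq^{c-1}x^{-o(1)}\ge x^{c-1/m-o(1)} .
\]

On the other hand, \eqref{eq:avg} writes $\Sigma$ as a weighted average, over
lists of $m\ell\le L^c$ shifts $h$, of
$\sum_n\phi(n)\prod_h\Lambda_A(n+h)$. Repeated integration by parts gives
$\int\phi=O(1)$, and $\int|\phi'|\ll N/q$. Use \eqref{eq:partial} for the
lists that form regular tuples, and Lemma \ref{lem:regular} with the trivial
bound for the others. This yields
\[
|\Sigma|\le x^{1/m+o(1)}\cE+x^{2/5+o(1)} .
\]
Since $c-1/m>2/5$, we conclude that $\cE\ge x^{c-2/m-o(1)}$. Taking $m$ large
completes the proof.
\end{proof}

\section{Information content, diffusion and waiting times} \label{sec:tests}

Bonanno and Mega compared their maps with the primes in three ways. We record
what each comparison gives for a typical orbit $A=A(s,a)$.

The \emph{information content} is motivated in \cite{BM} by the code that lists
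the distances between consecutive elements. Up to $x$, its length in bits is
$\sum\log_2(\text{distance})+O(x/L)$, and we claim that this is asymptotic to
\[
\frac{x\log_2(\log x)}{\log x}
\]
both for $A$ and for the primes. Each set has $(1+o(1))x/L$ elements up to $x$,
so concavity gives the upper bound. The number of distances at most $L/L_2$ is
$\ll xL^{-2}\sum_{h\le L/L_2}\fS(\{0,h\})=o(x/L)$. This follows from Theorem
\ref{thm:upper} for $A$, and from the standard upper bound sieve \cite{HR} for
the primes. The lower bound follows. The order $x/\log x$ given in \cite{BM}
for the Manneville map with $z=2$ is thus too small by a factor $\log\log x$.

The \emph{diffusion} test concerns the counts in moving windows of length $l$.
It is known (see \cite{MS}) that
$\sum_{1\le h\ne h'\le l}\fS(\{h,h'\})=l^2-l\log l+O(l)$. Expand the square
below, and apply Theorem \ref{thm:upper} and partial summation to each term.
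For $1\le l\le x^{1/2-\varepsilon}$ this gives
\[
\frac1x\sum_{n\le x}\Big(\sum_{h=1}^l\Lambda_A(n+h)-l\Big)^2
=l\log\frac xl+O(l).
\]
This is the variance that Montgomery and Soundararajan \cite{MS} predict for
the primes. The range of shifts in \cite[Theorem 1.3]{BFT} reaches only
$l=x^{o(1)}$.

The \emph{waiting time} $t_r$ for $r$ consecutive non-elements is the test that
the maps of \cite{BM} fail, since their mean waiting time has order $r\log r$.
By \cite[Theorem 1.1]{BFT} and the bounds that follow it, the largest gap in
$\cR_a$ up to $x$ almost surely lies between constant multiples of $L^2$ and
$L^2L_2$. By \eqref{eq:shift}, our orbits have $t_r=\exp(r^{1/2+o(1)})$, as
Cram\'er's conjecture predicts for the primes.

\section{Conclusion}

No conservative system has typical orbits that follow the prime number theorem
to second order. A simple dissipative system, on the other hand, follows the
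Hardy--Littlewood formula on regular tuples as closely as any set of integers
can, up to a factor $x^{o(1)}$. Square-root accuracy is possible for tuples of
size $(\log x)^c$ exactly when $c\le1/2$.

Theorem \ref{thm:lower} holds unconditionally for the primes, while Theorem
\ref{thm:upper} concerns only the model. If regularity is dropped and $c>1/3$,
we have shown only that the optimal exponent lies between $\max(1/2,c)$ and
$2c/(1+c)$. The lower value would be exact if every $H\subseteq[0,x]$ with
$|H|\le(\log x)^c$ satisfied $\Delta(H)\le|H|(\log x)^{1+o(1)}$. We do not know
whether this is so.

\begin{thebibliography}{99}

\bibitem{aaronson} J. Aaronson, \emph{An Introduction to Infinite Ergodic
Theory}, Amer. Math. Soc., 1997.

\bibitem{AKMMR} N. Alon, Y. Kohayakawa, C. Mauduit, C. G. Moreira, V. R\"odl,
Measures of pseudorandomness for finite sequences: minimal values,
\emph{Combin. Probab. Comput.} 15 (2006), 1--29.

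\bibitem{BF} W. Banks, K. Ford, Sets of integers satisfying Bateman--Horn
statistics, arXiv:2605.01155.

\bibitem{BFT} W. Banks, K. Ford, T. Tao, Large prime gaps and probabilistic
models, \emph{Invent. Math.} 233 (2023), 1471--1518.

\bibitem{bonami} A. Bonami, \'Etude des coefficients de Fourier des fonctions
de $L^p(G)$, \emph{Ann. Inst. Fourier} 20 (1970), 335--402.

\bibitem{BM} C. Bonanno, M. S. Mega, Toward a dynamical model for prime
numbers, arXiv:cond-mat/0309251.

\bibitem{burkholder} D. L. Burkholder, Sharp inequalities for martingales and
stochastic integrals, \emph{Ast\'erisque} 157--158 (1988), 75--94.

\bibitem{CHHL} L. Chou, S. Haag, J. Huryn, A. Ledoan, The error term in
counting prime pairs, arXiv:2308.14888.

\bibitem{cramer} H. Cram\'er, On the order of magnitude of the difference
between consecutive prime numbers, \emph{Acta Arith.} 2 (1936), 23--46.

\bibitem{elsholtz} C. Elsholtz, Upper bounds for prime $k$-tuples of size
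$\log N$ and oscillations, \emph{Arch. Math.} 82 (2004), 33--39.

\bibitem{granville} A. Granville, Harald Cram\'er and the distribution of prime
numbers, \emph{Scand. Actuar. J.} (1995), 12--28.

\bibitem{GS} A. Granville, K. Soundararajan, An uncertainty principle for
arithmetic sequences, \emph{Ann. of Math.} 165 (2007), 593--635.

\bibitem{HR} H. Halberstam, H.-E. Richert, \emph{Sieve Methods}, Academic
Press, 1974.

\bibitem{jha} A. Jha, The Poisson tail conjecture for primes in short
intervals, arXiv:2605.23014.

\bibitem{maier} H. Maier, Primes in short intervals, \emph{Michigan Math. J.}
32 (1985), 221--225.

\bibitem{MMU} C. M\'easson, A. Montanari, R. Urbanke, Maxwell construction: the
hidden bridge between iterative and maximum a posteriori decoding, \emph{IEEE
Trans. Inform. Theory} 54 (2008), 5277--5307.

\bibitem{montanari} A. Montanari, Estimating random variables from random
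sparse observations, \emph{Eur. Trans. Telecommun.} 19 (2008), 385--403.

\bibitem{MS} H. L. Montgomery, K. Soundararajan, Primes in short intervals,
\emph{Comm. Math. Phys.} 252 (2004), 589--617.

\bibitem{roth} K. F. Roth, Remark concerning integer sequences, \emph{Acta
Arith.} 9 (1964), 257--260.

\bibitem{thaler} M. Thaler, Transformations on $[0,1]$ with infinite invariant
measures, \emph{Israel J. Math.} 46 (1983), 67--96.

\end{thebibliography}

\end{document}
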